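\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Cor}{Corollary}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\p{\partial}
\def\la{\lambda}
\def\re{\mathrm{e}}
\def\ri{\mathrm{i}}
\def\SL{\mathrm{SL}_2}
\def\Re{\mathop{\mathrm{Re}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sh}{Schr\"odinger\ }

\begin{document}
\title{Closed-form propagators and string equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One-dimensional Hamiltonians $h=-\p_x^2+V$ with analytic potentials are
studied whose propagators have a closed form, in the wide sense that they
satisfy an algebraic differential equation in time. If $h$ is bounded below
and has essential spectrum, a closed form is shown to force a string
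equation $[h,A]=p(h)$, where $p$ is a polynomial and $A$ is a differential
operator that is not a polynomial in $h$. For bounded potentials on the line
the condition is also sufficient. It singles out the finite-gap potentials
among the periodic ones and the transparent potentials among the rapidly
decreasing ones. The propagators of the Morse and radial Coulomb problems
and of all confining polynomial anharmonic oscillators have no closed form.
\end{abstract}

\section{Introduction}

Few quantum propagators are known explicitly. The classical examples are
collected in \cite{GS}, and supersymmetric (SUSY) quantum mechanics has been
a main source of new ones. Pupasov, Samsonov and G\"unther \cite{PSG} showed
how to carry a propagator through a chain of SUSY transformations. They
obtained formulas for partners of the box, of the oscillator and of the free
particle, in terms of theta functions and error functions. Further formulas
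of this kind are given in \cite{PM,PMO,KY}. For the quartic oscillator, the
Morse potential and the Coulomb potential, on the other hand, only series and
integral representations are available, although the stationary equation is
solvable in the last two cases. The aim of this paper is to decide when a
formula can exist.

A negative answer is convincing only if the admitted formulas are very
general. A function of $t$ is called \emph{differentially algebraic} if it
satisfies a nontrivial polynomial equation $P(f,f_t,f_{tt},\ldots)=0$. These
functions are closed under arithmetic operations, composition, inversion and
integration \cite{Ost,Rubel}. They include the elementary functions, the
solutions of linear differential equations with rational coefficients,
elliptic functions, theta functions of argument and modulus, and the
Painlev\'e transcendents. The Gamma function is the classical example that is
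not included \cite{Holder}. We say that a propagator $K(x,y;t)$ has a
\emph{closed form} if it is differentially algebraic in $t$ for fixed $x,y$.
Nothing is required of its dependence on $x$ and $y$.

For Hamiltonians that are bounded below and have essential spectrum we prove
that a closed form is always due to a hidden symmetry. There must be a
differential operator $A$, not a polynomial in $h$, whose commutator with $h$
is a polynomial in $h$. For bounded potentials on the line this is also
sufficient, and the propagator then satisfies a \emph{linear} differential
equation in $t$. Thus the problem is solved completely for bounded analytic
potentials. In particular, the transparent potentials treated in \cite{PSG}
are the only rapidly decreasing ones with a closed-form propagator. A
separate argument covers the polynomial oscillators.

The closest earlier results concern narrower questions. Iliev \cite{Iliev}
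proved that the short-time expansion of $K$ terminates exactly for the
decaying rational solutions of the KdV hierarchy. Differential Galois theory
has been applied to the stationary equation \cite{AMW,Combot}, to propagators
of time-dependent quadratic Hamiltonians \cite{AS} and to the semiclassical
approximation \cite{MR}. Relations of the form $[h,A]=p(h)$ are familiar from
the theory of finite-gap potentials, string equations and higher symmetries
\cite{GH,Moore,FN,Adler}. We are not aware of an earlier proof that they are
necessary for a closed form.

The main difficulty is that nonlinear differential equations do not survive
the Laplace transformation. Hence a closed form of $K$ gives no direct
information on the Green function. Our idea is to replace the transformation
by a limit. If the source $y$ is moved to an end of the interval and $t$ is
suitably increased, then $K$ becomes, near $x$, a stationary state whose
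energy depends slowly on $t$. For short-range potentials this is the usual
asymptotics along rays $y=vt$. We prove it in general and with all
derivatives, by the saddle-point method in the form used in statistics
\cite{Daniels}. Algebraic differential equations do survive such a limit. One
obtains an equation in the spectral parameter, and the Galois theory of
Cassidy and Singer \cite{CS} becomes applicable.

Section \ref{prelim} fixes the notation and recalls the string equations.
The necessary condition is derived in section \ref{necessary}. Section
\ref{two} treats bounded potentials and anharmonic oscillators. In section
\ref{applic} the results are applied to periodic, rapidly decreasing, Morse
and Coulomb potentials, and a solvable model is given which is not a SUSY
partner of the free particle. Section \ref{conclu} states what remains open.
The Galois-theoretic step is proved in the appendix.

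\section{Preliminaries\label{prelim}}

Let $V$ be real and real-analytic on a finite or infinite interval $(a,b)$.
Let $h=-\p_x^2+V$ be a self-adjoint realization with separated boundary
conditions which is bounded below. Adding a constant to $V$ affects none of
our statements, so we assume $h\ge0$.

We work in imaginary time and denote by $K(x,y;t)$ the kernel of $\re^{-th}$.
It is holomorphic for $\Re t>0$, and the kernel of $\re^{-\ri th}$ is its
boundary value. A formula for either kernel therefore continues analytically
to the other. Since $K$ solves the elliptic equation
\[
(\p_x^2+\p_y^2+4\p_t\p_{\bar t}-2\p_t-V(x)-V(y))K=0\,,
\]
it is real-analytic in all variables.

We use the following standard facts (see e.g. \cite{Teschl}). For
$\la\notin(-\infty,0]$ let $\psi_-$ and $\psi_+$ be the Weyl solutions at $a$
and at $b$ of
\begin{equation}\label{stat}
\psi''=(V+\la)\psi\,.
\end{equation}
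A prime always means $\p_x$. These solutions have no zeros. The functions
$m_\pm=\psi_\pm'/\psi_\pm$ are holomorphic in $\la$, and
$m_\pm\sim\mp\sqrt\la$ as $\la\to\infty$ with $\Re\la\ge0$, locally uniformly
in $x$. For $x\le y$ the Green function is
\begin{equation}\label{green}
G(x,y;\la)=\frac{\psi_-(x)\psi_+(y)}{\psi_-'\psi_+-\psi_-\psi_+'}
=\int_0^\infty\re^{-\la t}K(x,y;t)\,dt\qquad(\Re\la>0)\,.
\end{equation}

\medskip\noindent{\bf Closed form.}
We say that $K$ has a closed form if $t\mapsto K(x,y;t)$ is differentially
algebraic for all $(x,y)$ in a set of positive measure, for instance in an
open set. The equation may depend on $(x,y)$ in any way. Uniformity is
supplied by the following lemma, in which analytic functions may take complex
values.

\begin{Lm}\label{unif}
Let $g_1,\ldots,g_r$ be real-analytic functions of $(z,s)$ on the product of
a connected open set and an interval. Suppose that
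$g_1(z,\cdot),\ldots,g_r(z,\cdot)$ are linearly dependent for all $z$ in a
set of positive measure. Then $\sum c_i(z)g_i=0$ with real-analytic $c_i$
that do not all vanish identically.
\end{Lm}
\begin{proof}
All $r\times r$ determinants $\det(g_i(z,s_j))$ vanish on that set, and hence
for all $z$. Among all choices of functions and of points $s_j$ take a
largest minor that is not identically zero. Border it by one more function
and a variable point $s$. The resulting determinant vanishes, and its
expansion along the entries containing $s$ is the required relation.
\end{proof}

Let $\cP$ and $\cX$ be the fraction fields of the rings of real-analytic
functions on $(a,b)^2$ and on $(a,b)$. There are only countably many finite
sets of monomials in $K,K_t,K_{tt},\ldots$ Therefore Lemma \ref{unif} shows
that a propagator of closed form satisfies one nontrivial equation
\begin{equation}\label{ade}
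P(x,y;K,K_t,K_{tt},\ldots)=0
\end{equation}
on all of $(a,b)^2\times(0,\infty)$, with coefficients in $\cP$.

\medskip\noindent{\bf String equations.}
Put
\[
\cL B=\tfrac12B'''-2(V+\la)B'-V'B\,.
\]
We say that $V$ \emph{obeys a string equation} if
\begin{equation}\label{string}
\cL B=p(\la)
\end{equation}
holds for some polynomial $B=\sum B_j(x)\la^j\neq0$ and some polynomial
$p=\sum p_j\la^j$ with constant coefficients. If this is possible with $p=0$,
then $V$ is called \emph{finite-gap}. Written out, \eqref{string} is the
recursion
\begin{equation}\label{rec}
2B_{j-1}'=\tfrac12B_j'''-2VB_j'-V'B_j-p_j\,.
\end{equation}
It shows that the $B_j$ are analytic wherever $V$ is.

For every solution $\psi$ of \eqref{stat} and all functions $B,C$ a direct
computation gives
\begin{equation}\label{comm}
(h+\la)\left(B\psi'-\tfrac12B'\psi+C\psi\right)
=(\cL B-C'')\psi-2C'\psi'\,.
\end{equation}
Hence \eqref{string} is equivalent to
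\begin{equation}\label{oper}
[h,A]=p(-h)\qquad
A=\sum_j\left(B_j\p_x-\tfrac12B_j'\right)(-h)^j\,.
\end{equation}
Conversely, by \eqref{comm} every differential operator whose commutator with
$h$ is a polynomial in $h$ has this form, up to adding a polynomial in $h$.
For example, $B=x$ gives $V=g/x^2$ when $p=-2\la$. The choice $B=\la-V/2$
with constant $p$ gives $V''=3V^2-4px+\mathrm{const}$, which for $p\ne0$ is
the first Painlev\'e equation.

A product of two solutions of \eqref{stat} is annihilated by $\cL$. For
arbitrary $R$ and $B$ one has
\begin{equation}\label{lagr}
R\,\cL B+B\,\cL R=
\left[\tfrac12(RB''-R'B'+R''B)-2(V+\la)RB\right]'.
\end{equation}
The equation $\cL\hat R=0$ also has the formal solution
$\hat R=\sum_{j\ge0}R_j\la^{-j}$ with $R_0=1$, $R_1=-V/2$ \cite{GH}. Here
$R_j$ is a polynomial in $V,V',\ldots$ of weight $2j$, where $V$ has weight
two and $\p_x$ weight one, and
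\begin{equation}\label{Rj}
R_j=\binom{-1/2}{j}V^j+\text{terms containing derivatives of }V\,.
\end{equation}
By \eqref{rec} a solution of $\cL B=0$ in powers of $1/\la$ has a constant
leading coefficient, so it is $\hat R$ times a series with constant
coefficients. If $B$ is a polynomial, the coefficient of $\la^{-1}$ in this
product vanishes. Thus \emph{the $R_j$ of a finite-gap potential are linearly
dependent}.

\section{Propagators of Hamiltonians with essential spectrum\label{necessary}}

The central result is
\begin{Th}\label{th1}
Suppose that $(h+1)^{-1}$ is not a Hilbert--Schmidt operator, as is the case
whenever $h$ has essential spectrum. If $K$ has a closed form, then $V$ obeys
a string equation.
\end{Th}

Let $h_z\ge0$ be the operator on $(z,b)$ with the Dirichlet condition at $z$
and the boundary condition of $h$ at $b$. A Dirichlet condition at an
interior point changes the resolvent by an operator of rank one, and the
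resolvent on a compact subinterval is Hilbert--Schmidt. After the reflection
$x\to-x$, if necessary, we may therefore assume that $(h_z+1)^{-1}$ is not
Hilbert--Schmidt for any $z$. The proof of the theorem rests on two lemmas.

\begin{Lm}\label{saddle}
Fix $x\in(a,b)$. For $y$ near $b$ there are smooth functions $t_y(\la)>0$ of
$\la\in[1,2]$ with $\p_\la t_y<0$ such that, as $y\to b$,
\[
\frac{K_t}{K}\bigl(x,y;t_y(\la)\bigr)\to\la\qquad
\frac{K_x}{K}\bigl(x,y;t_y(\la)\bigr)\to m_-(x,\la)
\]
uniformly on $[1,2]$, together with all derivatives in $\la$.
\end{Lm}

\begin{proof}
Choose $c\in(x,b)$. For $y>c$ we have
\[
G(x,y;\la)=G(x,c;\la)\,\re^{-\Phi_y(\la)}\qquad
\Phi_y(\la)=-\int_c^ym_+(z,\la)\,dz\,.
\]
We first show that the second derivative of $\Phi_y$ becomes large. Let
$f_z(\la)=\psi_+/\psi_+(z)$ on $(z,b)$, extended by zero to the left of $z$.
For $\la>0$,
\[
-\p_\la m_+(z,\la)=\|f_z(\la)\|^2\qquad
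f_z(\la)=(h_z+1)(h_z+\la)^{-1}f_z(1)\,.
\]
By the spectral theorem there is a positive measure $\nu_y$ on $[0,\infty)$
such that
\begin{equation}\label{herg}
\p_\la\Phi_y(\la)=\int\frac{\nu_y(ds)}{(s+\la)^2}\,.
\end{equation}
This extends to $\Re\la>0$. Put
$\sigma^2=-\p_\la^2\Phi_y(1)=2\int(s+1)^{-3}\nu_y(ds)$, and let $f_z$ now
stand for $f_z(1)$. The operator $(h_z+1)^{-1}$ has the kernel
\[
\psi_+(u)\psi_+(v)\int_z^{\min(u,v)}\frac{d\zeta}{\psi_+^2(\zeta)}
=\int_z^bf_\zeta(u)f_\zeta(v)\,d\zeta\,.
\]
Consequently
\[
\sigma^2=2\int_c^y\langle f_z,(h_z+1)^{-1}f_z\rangle\,dz
=2\int_c^ydz\int_z^bd\zeta\,\langle f_z,f_\zeta\rangle^2\,.
\]
As $y\to b$ the right-hand side increases to the squared Hilbert--Schmidt
norm of $(h_c+1)^{-1}$. Thus $\sigma\to\infty$.

For $\la\in[1,2]$ and real $\eta$ put $t_y(\la)=\p_\la\Phi_y(\la)$ and
\[
\Theta(\la,\eta)=\Phi_y(\la+\ri\eta)-\Phi_y(\la)-\ri\eta\,t_y(\la)\,.
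\]
By \eqref{herg}, $|\p_\la^j\Phi_y|\le\frac12j!\,\sigma^2$ in the half-plane
$\Re\la\ge1$ for every $j\ge2$. Also
$\kappa(\la)=-\sigma^{-2}\p_\la^2\Phi_y(\la)$ lies between $1/8$ and $1$ on
$[1,2]$. Taylor's formula gives
\begin{equation}\label{est1}
\Theta=\tfrac12\kappa\sigma^2\eta^2+O(\sigma^2|\eta|^3)\qquad
|\p_\la^j\Theta|\le C_j\sigma^2\eta^2
\end{equation}
with constants independent of $y$. Moreover,
\begin{equation}\label{est2}
\Re\Theta=\int\frac{\eta^2\,\nu_y(ds)}{(s+\la)((s+\la)^2+\eta^2)}
\ge\frac{\sigma^2\eta^2}{16(1+\eta^2)}\,.
\end{equation}

Let $g_0(\la)=G(x,c;\la)$, $g_1=\la g_0$ and $g_2=m_-(x,\la)g_0$. Since
$c>x$, the asymptotics of $m_\pm$ shows that these functions decrease faster
than any power in vertical strips of the right half-plane. By Cauchy's
estimates so do their derivatives. Inversion of \eqref{green} along the line
$\la+\ri\RR$ shows that at $t=t_y(\la)$
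\[
(K,K_t,K_x)=\frac{\re^{\la t-\Phi_y(\la)}}{2\pi}\,(J_0,J_1,J_2)\qquad
J_i(\la)=\int_{-\infty}^\infty g_i(\la+\ri\eta)\,\re^{-\Theta}d\eta\,.
\]
By \eqref{est1} and \eqref{est2}, for every $n$ the integrand of
$\p_\la^jJ_i$ is bounded by a constant times
\[
\frac{(1+\sigma^2\eta^2)^j}{(1+|\eta|)^{n}}
\exp\left(-\frac{\sigma^2\eta^2}{16(1+\eta^2)}\right).
\]
The region $|\eta|\le1$ contributes $O(1/\sigma)$, and the region $|\eta|>1$
contributes $O(\sigma^{2j}\re^{-\sigma^2/32})$. Hence each derivative of
$\sigma J_i$ stays bounded as $y\to b$. The substitution $\eta=\xi/\sigma$
and dominated convergence give
\[
\sigma J_i(\la)-\sqrt{2\pi/\kappa(\la)}\;g_i(\la)\to0
\]
uniformly on $[1,2]$. Since $g_0>0$ there, $J_1/J_0$ and $J_2/J_0$ converge
uniformly to $\la$ and $m_-$, and each of their derivatives stays bounded. By
the Arzel\`a--Ascoli theorem the derivatives converge as well.
\end{proof}

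\begin{Lm}\label{galois}
If $m_-,\p_\la m_-,\ldots,\p_\la^Nm_-$ are algebraically dependent over
$\cX(\la)$ for some $N$, then $V$ obeys a string equation.
\end{Lm}

This is a version, for equation \eqref{stat}, of the known alternative
between isomonodromy and differential transcendence \cite{CS,Dreyfus}. A
direct proof is given in the appendix.

\medskip\noindent{\it Proof of theorem \ref{th1}.}
Take an equation \eqref{ade} of least total degree. Then the partial
derivatives of $P$ with respect to $K,K_t,\ldots$ do not all vanish on $K$.
Differentiating \eqref{ade} in $x$, we thus obtain a nontrivial linear
inhomogeneous equation in $t$ for $K_x$. It follows that the field generated
over $\cP$ by $K$, $K_x$ and all their $t$-derivatives has a finite
transcendence degree $N$.

This field contains $\ell=K_t/K$ and $w=K_x/K$. By Lemma \ref{saddle},
$\ell_t$ is not identically zero, so the field is stable under
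$D=\ell_t^{-1}\p_t$. Hence
\begin{equation}\label{Q}
Q(x,y;\ell,w,Dw,\ldots,D^Nw)=0
\end{equation}
for a nonzero polynomial $Q$ whose coefficients are real-analytic on
$(a,b)^2$.

For all $x$ outside a discrete set we can choose $y_n\to b$ such that the
coefficient vector of $Q$ is nonzero at $(x,y_n)$. Normalize these vectors to
unit length and pass to a convergent subsequence. Now put $t=t_{y_n}(\la)$ in
\eqref{Q}. In the variable $\la$ one has $D=(\p_\la\ell)^{-1}\p_\la$.
Therefore Lemma \ref{saddle} gives $\ell\to\la$ and $D^jw\to\p_\la^jm_-$.

In the limit we get a nontrivial polynomial relation between
$\la,m_-,\ldots,\p_\la^Nm_-$ on $[1,2]$. It involves only the monomials that
occur in $Q$, and these do not depend on $x$. By Lemma \ref{unif} there is
such a relation with coefficients in $\cX$, and Lemma \ref{galois} completes
the proof. \hfill$\square$

\medskip
The assumption on the resolvent cannot be dropped. For $V=x^2/4$ the
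propagator is elementary, but there is no string equation. Indeed, the $B_j$
would be polynomials by \eqref{rec}, and the expectation values of
\eqref{oper} in the eigenstates would give $p=0$. This is impossible, because
by \eqref{Rj} the $R_j$ have different degrees.

\section{Bounded and polynomial potentials\label{two}}

\subsection{Bounded potentials}

For bounded potentials the converse of theorem \ref{th1} holds in a strong
form.
\begin{Th}\label{th2}
Let $V$ be bounded and real-analytic on $\RR$. The following are
equivalent:\\
{\bf (i)} $K$ has a closed form;\\
{\bf (ii)} for all $x,y$ the function $t\mapsto K(x,y;t)$ satisfies a
nontrivial linear differential equation with polynomial coefficients;\\
{\bf (iii)} $V$ obeys a string equation.
\end{Th}

\begin{proof}
Clearly (ii) implies (i). Since $h$ has essential spectrum, (i) implies (iii)
by theorem \ref{th1}.

Assume (iii). With $F=\frac12B''-(V+\la)B$, equation \eqref{string} reads
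\begin{equation}\label{syst}
B''=2F+2(V+\la)B\qquad F'=(V+\la)B'+p\,.
\end{equation}
For fixed $\la$ this is a linear system with bounded coefficients. Using it
for $1+\deg_\la B$ values of $\la$, we see that all $B_j$ and $B_j'$ are
$O(\re^{C|x|})$ with a single constant $C$.

Now let $\la$ be large and normalize $\psi_\pm$ at $x=0$. Then $\psi_\pm$,
$\psi_\pm'$ and $\p_\la\psi_\pm$ are $O(\re^{-(C+1)|x|})$ as
$x\to\pm\infty$. By \eqref{comm} and $(h+\la)\p_\la\psi=-\psi$, the function
\[
p\,\p_\la\psi_\pm+B\psi_\pm'-\tfrac12B'\psi_\pm
\]
solves \eqref{stat}. It decays at $\pm\infty$, so it equals
$q_\pm(\la)\psi_\pm$. For $\Psi_\pm=(\psi_\pm,\psi_\pm')^T$ this means
\begin{equation}\label{lax}
p\,\p_\la\Psi_\pm+\cA\Psi_\pm=q_\pm\Psi_\pm\qquad
\cA=\begin{pmatrix}-B'/2&B\\-F&B'/2\end{pmatrix}.
\end{equation}
We claim that, for fixed $x\le y$, the Green function satisfies a linear
differential equation in $\la$ with polynomial coefficients.

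Let $p\neq0$. Multiplying $\psi_\pm$ by functions of $\la$, we can make
$q_\pm=0$. As $\cA$ is traceless, the Wronskian in \eqref{green} is then
independent of $\la$. So $G$ is a constant multiple of a component of
$\Psi_-(x)\otimes\Psi_+(y)$. This vector solves a $4\times4$ system with
coefficients rational in $\la$, which proves the claim.

Let $p=0$. The leading coefficient of $B$ is then constant. The nonzero
traceless matrix $\cA$ has the independent eigenvectors $\Psi_\pm$, so
$q_+=-q_-\ne0$, and $q_\pm^2=-\det\cA$ is a polynomial in $\la$. Further,
\begin{equation}\label{fg}
m_\pm=\frac{B'/2+q_\pm}{B}\qquad G(x,x;\la)=\frac{B}{2q_-}\,.
\end{equation}
The function $\phi_\pm=\psi_\pm(y)/\psi_\pm(x)$ has the form
$c(\la)+m_\pm(x,\la)s(\la)$, where $c$ and $s$ are entire functions of order
at most $1/2$. Hence $\phi_+$ is meromorphic on the affine curve
$q^2=-\det\cA$, with finitely many poles. It also has finitely many zeros,
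because $\phi_+\phi_-=B(y,\la)/B(x,\la)$. Being of finite order at infinity,
it has an algebraic logarithmic derivative. The same is true of
$G=G(x,x;\la)\phi_+$. All $\la$-derivatives of $G$ then lie in a
finite-dimensional space over $\CC(\la)$, and the claim follows again.

Finally, by \eqref{green} an equation $\sum c_{ij}\la^i\p_\la^jG=0$ implies
$\sum c_{ij}\p_t^i[(-t)^jK]=0$ for $t>0$. This is (ii).
\end{proof}

\subsection{Anharmonic oscillators}

Confining polynomial potentials have Hilbert--Schmidt resolvents, so theorem
\ref{th1} does not apply to them. Here the limit $t\to\infty$ at fixed $y$
can be used instead.

\begin{Th}\label{th3}
Let $V$ be a real polynomial of even degree $d\ge4$ with positive leading
coefficient, and let $(a,b)=\RR$. Then $K$ has no closed form.
\end{Th}

The theorem follows at once from the next two lemmas, since a finitely
generated field cannot contain infinitely many algebraically independent
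elements. The first lemma is Ostrowski's argument on Dirichlet series
\cite{Ost}.

\begin{Lm}\label{ostr}
If $K$ has a closed form, then the eigenfunctions $\psi_n$ of $h$ lie in a
finitely generated subfield of $\cX$.
\end{Lm}
\begin{proof}
We may assume $0<E_0<E_1<\ldots$ for the eigenvalues. Fix $y$ such that
\eqref{ade} remains nontrivial and $\psi_n(y)\ne0$ for all $n$. Then
\[
f=K(\cdot,y;t)=\sum_nc_n\re^{-E_nt}\qquad c_n=\psi_n(y)\psi_n\in\cX
\]
satisfies an equation $P(f)=0$ over $\cX$, which we take of least total
degree. The partial derivatives $P_j=\p P/\p(\p_t^jf)$ do not all vanish on
$f$. Let $\mu$ be the least exponent occurring in the Dirichlet series
$P_j(f)$, and let $s_j\in\cX$ be the coefficient of $\re^{-\mu t}$ in
$P_j(f)$.

Put $f_n=\sum_{i<n}c_i\re^{-E_it}$. If $E_n>\mu$, Taylor's formula at $f$
gives
\[
P(f_n)=-c_n\Bigl(\sum_js_j(-E_n)^j\Bigr)\re^{-(\mu+E_n)t}
+\text{terms with larger exponents}\,.
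\]
The sum in brackets vanishes for only finitely many $n$. For all large $n$,
therefore, $c_n$ lies in the field generated over $\CC$ by the coefficients
of $P$, the $s_j$ and $c_0,\ldots,c_{n-1}$.
\end{proof}

\begin{Lm}\label{indep}
Outside a finite set of energies, nonzero solutions of $\psi''=(V-E)\psi$
belonging to distinct values of $E$ are algebraically independent over
$\CC(x)$.
\end{Lm}
\begin{proof}
We use differential Galois groups over $\CC(x)$ \cite{vdPS}. All groups below
are connected, because the solutions are entire and an algebraic function
that is meromorphic on $\CC$ is rational.

If the group at energy $E$ is not $\SL$, it is triangular. Then there is a
solution $\psi=r\re^g$ with polynomials $r,g$. The Riccati equation and
$d\ge4$ give
\[
\psi'/\psi=\pm\sqrt V-V'/(4V)+O(x^{-2})\qquad(x\to\infty)\,.
\]
So the sign determines $g'$ and $\deg r$, independently of $E$. All such
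solutions thus lie in two finite-dimensional spaces, and only finitely many
energies occur. We discard them.

Suppose that for two remaining energies $E\ne\tilde E$ the joint group is
smaller than $\SL\times\SL$. Then it is the graph of an inner automorphism.
Hence, for suitable bases of solutions,
$f=\psi_1\tilde\psi_2-\psi_2\tilde\psi_1$ is invariant and so is a
polynomial. It is not zero, since the quotients $\psi_1/\psi_2$ and
$\tilde\psi_1/\tilde\psi_2$ have different Schwarzian derivatives. With
$U=2V-E-\tilde E$, all products $\psi\tilde\psi$, and therefore $f$, satisfy
\[
(f'''-2Uf'-U'f)'=-(E-\tilde E)^2f\,.
\]
The left-hand side has degree $\deg f+d-2>\deg f$, a contradiction.

A subalgebra of a direct sum of copies of $\mathfrak{sl}_2$ that projects
onto every pair of summands is the whole sum (the Goursat--Kolchin argument
\cite{Kolchin}). Hence the joint group for $n$ distinct energies is $\SL^n$.
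The entries of $n$ unimodular fundamental matrices then satisfy no relations
other than $\det=1$, which proves the lemma.
\end{proof}

\section{Applications\label{applic}}

\subsection{Periodic and almost periodic potentials}

Call $V$ recurrent if $V(x+x_n)\to V(x)$ locally uniformly for some sequence
$x_n\to\infty$. Periodic and almost periodic potentials are recurrent.

\begin{Cor}
A bounded, real-analytic, recurrent potential on $\RR$ has a closed-form
propagator if and only if it is finite-gap.
\end{Cor}
\begin{proof}
By theorem \ref{th2} it suffices to show that a string equation with $p\ne0$
forces $V$ to be finite-gap. Fix a large $\la$ with $p(\la)\ne0$. The
function $R=G(x,x;\la)$ satisfies $\cL R=0$. It is bounded below by a
positive constant, and $R$, $R'$, $R''$ are bounded. Integrating \eqref{lagr}
from $0$ to $x_n$, we see that
\[
N_n=\sum_j\bigl(|B_j(x_n)|+|B_j'(x_n)|+|B_j''(x_n)|\bigr)\to\infty\,.
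\]
By \eqref{syst} a subsequence of $B(x+x_n,\la)/N_n$ converges locally
uniformly to a solution of $\cL B=0$. The limit is a nonzero polynomial in
$\la$.
\end{proof}

For example, the Lam\'e potentials with integer index have closed-form
propagators. The Mathieu potential $V=c\cos x$, $c\ne0$, does not: by
\eqref{Rj} its $R_j$ is a trigonometric polynomial of degree exactly $j$, so
the $R_j$ are linearly independent.

\subsection{Transparent potentials}

\begin{Cor}
A real-analytic potential of Schwartz class has a closed-form propagator if
and only if it is transparent.
\end{Cor}
\begin{proof}
The transparent potentials of this class are zero and the $N$-soliton
potentials \cite{DT}. Their propagators are expressed through error functions
in \cite{PSG}.

Conversely, let \eqref{string} hold. Here we do not shift $V$ by a constant,
and we put $\la=k^2$ with $k$ large. By \eqref{rec}, near each of $\pm\infty$
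every $B_j$ is a polynomial in $x$ plus a rapidly decreasing function. The
polynomial part of $B$ solves $\frac12B'''-2\la B'=p$. It therefore equals
$-px/(2\la)+\beta_\pm(\la)$ with polynomials $\beta_\pm$.

Let $R=G(x,x;\la)$, so that $R-1/(2k)$ is rapidly decreasing. Let
$\alpha(k)$ be the reciprocal of the transmission coefficient. The standard
trace formula reads
\[
\p_k\ln\alpha=2k\int_{-\infty}^\infty\left(R-\frac1{2k}\right)dx\,.
\]
If $p\ne0$, integration of \eqref{lagr} shows that the right-hand side is
$2\la(\beta_--\beta_+)/p$. If $p=0$, then \eqref{fg} gives
$R=B/(2k\beta_+)$, and the right-hand side is
$\beta_+^{-1}\int(B-\beta_+)\,dx$. In both cases it is a rational function of
$k^2$. By analytic continuation $\alpha(k)\alpha(-k)=|\alpha(k)|^2$ is
constant for imaginary $k\ne0$, that is, on the continuous spectrum. Since
$\alpha\to1$ at infinity, $|\alpha|=1$ and there is no reflection.
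\end{proof}

Thus the Gaussian well has no closed-form propagator, and
$V=-g/\cosh^2x$ has one only for $g=n(n+1)$, $n=0,1,2,\ldots$

\subsection{Morse and Coulomb potentials}

\begin{Cor}
The propagator has no closed form for $V=\re^{2x}+c\,\re^x$ on $\RR$ with
$c\in\RR$. Nor has it one for $V=g/x^2+Z/x$ on $(0,\infty)$ with $Z\neq0$,
$g\ge-1/4$ and any self-adjoint boundary condition.
\end{Cor}
\begin{proof}
Both Hamiltonians are bounded below and have essential spectrum. By theorem
\ref{th1} it suffices to exclude a string equation.

Neither potential is finite-gap. Indeed, by \eqref{Rj}, as $x\to\infty$ the
function $R_j$ behaves like a nonzero multiple of $\re^{2jx}$ in the first
case and of $x^{-j}$ in the second. So the $R_j$ are linearly independent.

Suppose that $\cL B=p\ne0$. Let $\gamma$ be the segment from $x$ to
$x+2\pi\ri$ in the first case and a circle about the origin in the second.
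Continuation along $\gamma$ leaves $V$ unchanged. It also leaves $B$
unchanged, since otherwise the difference would be a nonzero polynomial
solution of the homogeneous equation. Now \eqref{lagr} with $R=\hat R$ gives
$p\int_\gamma\hat R\,dx=0$. But this integral begins with $2\pi\ri$ in the
first case and with $-\pi\ri Z/\la$ in the second.
\end{proof}

\subsection{A solvable potential beyond supersymmetry}

The case $p\ne0$ of theorem \ref{th2} does give new models. Let $T_x$ be the
positive operator on $L^2(1,2)$ with kernel
$\re^{-(u+v)x}/(u+v)$, and put
\[
V=-2\p_x^2\ln\det(1+T_x)\,.
\]
This real-analytic potential is a limit of $N$-soliton potentials and
satisfies $-8\le V\le0$ (see \cite{Marchenko,DZZ}). Its Weyl solution at
$+\infty$, for $\la=k^2$, is determined by
\[
\psi(x,k)=\re^{-kx}\left(1-\int_1^2
\frac{\re^{-ux}\psi(x,u)}{k+u}\,du\right).
\]
It is holomorphic in $k$ outside $[-2,-1]$. It has logarithmic singularities
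at the end points, and its jump across the cut is $\pm2\pi\ri\,\psi(x,-k)$.

The Wronski matrix $Y$ of $\psi(x,k)$ and $\psi(x,-k)$ therefore has constant
monodromy matrices, and $\det Y=2k$. It follows that $(\p_\la Y)Y^{-1}$ is
single-valued and even in $k$. It grows at most like a power at infinity and
at its singular points $\la=0,1,4$, so it is rational in $\la$. By
\eqref{comm} its upper right entry is a solution of $\cL B=-1$. Clearing
denominators gives a string equation, and by theorem \ref{th2} the propagator
satisfies a linear differential equation in $t$ with polynomial coefficients.

On the other hand, $m_+$ has infinitely many branches, so by \eqref{fg} this
potential is not finite-gap. In particular it is not a SUSY partner of the
free particle, because an intertwiner $L$ would yield the operator
$L\p_xL^+$ of odd order commuting with $h$.

\section{Conclusion\label{conclu}}

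For bounded analytic potentials on the line, the propagator has a closed form
exactly when the potential obeys a string equation. The same condition is
necessary for every Hamiltonian with an analytic potential that is bounded
below and has essential spectrum. Solvability of the stationary equation is
not enough, as the Morse and Coulomb potentials show. SUSY transformations of
the free particle account for all rapidly decreasing solvable cases, but not
for all bounded ones.

The classification is not complete for Hamiltonians with a Hilbert--Schmidt
resolvent, where we have treated only polynomial potentials. The oscillator
suggests that the general necessary condition is
$[h,A]=\omega A+p(h)$ with a constant $\omega$. We have not proved this.
Hamiltonians that are not bounded below, and higher dimensions, also remain
open.

\appendix
\section{Proof of Lemma \ref{galois}}

We use Picard--Vessiot theory for the derivation $\p_x$ \cite{vdPS}. Let
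$\Lambda$ be the algebraic closure of $\CC(\la)$, and let
$\mathcal{K}=\cX(\la)\otimes_{\CC(\la)}\Lambda$. This is a differential field
with field of constants $\Lambda$. Let $\cG_n$ be the Galois group over
$\mathcal{K}$ of the system
\begin{equation}\label{jet}
Y'=\begin{pmatrix}0&1\\V+\la+\epsilon&0\end{pmatrix}Y
\pmod{\epsilon^{n+1}}\,.
\end{equation}
It is a subgroup of $\SL(\Lambda[\epsilon]/\epsilon^{n+1})$, and the maps
$\cG_{n+1}\to\cG_n$ are surjective.

We shall use one local remark. Let $\mu$ be a nonconstant element of the
algebraic closure $\bar\cX$. Suppose that the expansion of $B$ at $\la=\mu$
begins with $c(\la-\mu)^r$. Then
\begin{equation}\label{local}
\cL B=-\tfrac12r(r-1)(r-2)\,c\,\mu'^3(\la-\mu)^{r-3}
+\text{higher powers}\,.
\end{equation}
There are three cases.

\medskip\noindent{\bf 1.} $\cG_0\ne\SL(\Lambda)$.
Then the Riccati equation $m'+m^2=V+\la$ has a solution that is algebraic
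over $\cX(\la)$ \cite{Kovacic}. Embed the algebraic closure of $\cX(\la)$ in
the field of Puiseux series in $1/\la$ over $\bar\cX$, where $\p_x$ does not
raise the degree in $\la$. Any solution begins with $\pm\sqrt\la$. The
difference $\delta$ of two solutions $m_1,m_2$ satisfies
$\delta'+(m_1+m_2)\delta=0$, so they coincide if their leading terms do.

The algebraic solution therefore has exactly two conjugates $m_1,m_2$. For
$R=1/(m_1-m_2)$ we have $R^2\in\cX(\la)$. Also $\cL R=0$, since $R$ is a
product of two solutions of \eqref{stat}. By \eqref{local}, $R^2$ has no
poles and only zeros of even order at nonconstant $\mu$. Its leading term at
infinity is $1/(4\la)$. Hence $R$ is an element of $\Lambda$ times a monic
polynomial $B$ in $\la$. Then $\cL B=0$, and by \eqref{rec} the coefficients
of $B$ are analytic. So $V$ is finite-gap.

\medskip\noindent{\bf 2.} $\cG_0=\SL(\Lambda)$, but
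$\cG_1\ne\SL(\Lambda[\epsilon]/\epsilon^2)$.
The kernel of $\cG_1\to\cG_0$ is a proper subspace of $\mathfrak{sl}_2$ that
is invariant under conjugation, so it is zero. Thus $\cG_1$ is reductive. The
solution space of
\[
(h+\la)\psi=0\qquad(h+\la)\chi=-\psi
\]
then contains an invariant complement to the subspace $\psi=0$. In other
words, there is an equivariant linear map $\psi\mapsto\chi$.

Write $-\chi=B\psi'-\frac12B'\psi+C\psi$. The coefficients are determined by
a basis of solutions and are Galois invariant, so they lie in $\mathcal{K}$.
By \eqref{comm}, $\cL B=1$. Apply a $\CC(\la)$-linear map
$\Lambda\to\CC(\la)$ that fixes $1$. This gives a solution $B\in\cX(\la)$ of
the same equation. By \eqref{local} all its poles are constant. Multiplying
by a polynomial $p(\la)$, we obtain \eqref{string}.

\medskip\noindent{\bf 3.} $\cG_1=\SL(\Lambda[\epsilon]/\epsilon^2)$.
For each $X\in\mathfrak{sl}_2$ the Lie algebra of $\cG_N$ contains elements
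$X+O(\epsilon)$ and $\epsilon X+O(\epsilon^2)$. Taking commutators, we find
elements $\epsilon^jX+O(\epsilon^{j+1})$ for every $j$. So $\cG_N$ is the
whole group, of dimension $3(N+1)$.

Consider the differential ring generated over $\mathcal{K}$ by the
coefficients of a generic solution $Y$ of \eqref{jet} with $n=N$, subject
only to $\det Y=1$. It is a domain of dimension $3(N+1)$. Its quotient by a
maximal differential ideal is a Picard--Vessiot ring, of dimension
$\dim\cG_N$. Hence it has no nonzero proper differential ideals.

Now complete $\psi_-$ to a unimodular fundamental matrix of \eqref{stat} that
is analytic in $\la$. Its Taylor polynomial of order $N$ in $\la$ solves
\eqref{jet}. The algebraic relations over $\cX(\la)$ among the Taylor
coefficients generate a proper differential ideal of the above ring, so they
all follow from $\det Y=1$. In particular $\p_\la^j\psi_-$ and
$\p_\la^j\psi_-'$, $j\le N$, are algebraically independent over $\cX(\la)$.
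Then so are $m_-,\ldots,\p_\la^Nm_-$. This contradicts the hypothesis, so
case 3 does not occur. \hfill$\square$

\end{document}
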